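\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\renewcommand{\bar}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\title[Periodicity of the complex $\sin^2$-algorithm]
{On a short proof of periodicity for the complex $\sin^2$-algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O.~Karpenkov proved that the complex $\sin^2$-algorithm is eventually periodic
exactly for non-totally-real cubic vectors. His proof checks an inequality on
16507 boxes by computer; a proof by hand was later given by L.~Tagnon.
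We give a short self-contained proof. It reduces the theorem to an elementary
inequality for one real row, and it needs no computer, no compactness argument,
and no unit theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A vector of $\R^3$ is {\it cubic} if its coordinates form a basis of a cubic field
over $\Q$. It is {\it non-totally-real} if this field has a non-real embedding.

In 1848 Ch.~Hermite asked for a way to write real numbers in which cubic
irrationalities are recognized by periodicity, as quadratic ones are by continued
fractions~\cite{Hermite}. The Jacobi-Perron algorithm~\cite{Jacobi,Perron} is not known
to have this property. O.~Karpenkov~\cite{K1} answered the question for totally-real
vectors with his $\sin^2$-algorithm, which chooses each step so as to maximize the
angle between two planes. A complex version was studied by L.~Tagnon~\cite{T1,T2}.
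The following theorem is the main result of Karpenkov's paper~\cite{K2}, where it is
stated for triples in $\Z$-general position.

\vspace{2mm}
\noindent
{\bf Main result.}
{\it Let $\xi\in\R^3$ and $\nu\in\CC^3$, with $\xi,\nu,\bar\nu$ linearly independent.
Eventual periodicity of the complex $\sin^2$-algorithm on this triple is equivalent
to $\xi,\nu,\bar\nu$ being conjugate cubic vectors.}
\vspace{2mm}

The proof in~\cite{K2} shows that the algorithm increases the angle whenever the angle
is below an absolute constant; this is verified by computer on 16507 boxes.
Tagnon~\cite{T3} proved such an inequality by hand, with a smaller constant, and
obtained periodicity from every basis in which $\xi$ is positive
(see also his account of an earlier proof for orders by computer certificates).
His proof takes Sections~2--5 and Appendix~B of~\cite{T3}. It combines a uniform
contraction estimate, a rebound estimate, a height descent theorem, and a finiteness
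theorem modulo units.

We keep the two-part scheme of~\cite{K1,K2} and shorten both parts.

\vspace{1mm}
\noindent
{\it $($i$)$ Finiteness of caps.}
A lower bound on the angle directly bounds the norms and the ratios of the coordinates
of $\xi$. This takes one estimate, without units or short lattice vectors. A weight
that is monotone by the triangle inequality takes the place of height descent.

\vspace{1mm}
\noindent
{\it $($ii$)$ Growth of small angles.}
An absolute threshold is more than periodicity requires, and we do not prove one.
The angle is governed by the complex row $\ell=\xi\times\nu$, and all the
transformations except one fix its first entry $\ell_1$. If $\ell_1$ is made real, then
none of these transformations increases the imaginary part of $\ell$, however large its
parameters are. For cubic vectors a norm inequality shows that this imaginary part is
negligible at small angles. What remains is an inequality for a real row
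(Proposition~\ref{real}), which we prove by considering the signs of its entries.

\vspace{2mm}

Several ingredients are borrowed. Formula~\eqref{sin} appears in equivalent forms
in~\cite{T2,K2}. The idea of comparing $\ell$ with a real row is in~\cite{K2}, and so
is the norm inequality behind Lemma~\ref{first}, which is used there for part~(i).
The slopes $\zeta_j$ of Section~\ref{sec-caps} and the use of the norm of the smallest
coordinate occur in~\cite{T2}. Corollary~\ref{period} for non-separating states is due
to Tagnon~\cite{T3}. We have not consulted Appendix~B of~\cite{T3}, and some of our
choices of transformations may coincide with those made there.

\vspace{2mm}
\noindent
{\bf Plan of the paper.}
Section~\ref{sec-def} describes the algorithm and states the theorems.
Parts~(i) and~(ii) occupy Sections~\ref{sec-caps} and~\ref{sec-key}.
They are put together in Section~\ref{sec-proofs}, and Section~\ref{sec-open}
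mentions two questions.

\section{The complex $\sin^2$-algorithm and statements on its periodicity}
\label{sec-def}

The algorithm below is that of~\cite{K2}. The dot and cross products on $\CC^3$ are
bilinear, and $|\cdot|$ is the Hermitian norm. All bases are bases of the lattice $\Z^3$.

\subsection{States}

Let $\xi\in\R^3$ and $\nu\in\CC^3$ be such that $\xi,\nu,\bar\nu$ are linearly
independent. They are {\it conjugate cubic vectors} if, after a rescaling of $\xi$ and
$\nu$, the coordinates of $\xi$ form a $\Q$-basis of a cubic field $K\subset\R$ and
$\nu=\sigma(\xi)$ for a non-real embedding $\sigma$ of $K$.

Given a basis $E=(e_1,e_2,e_3)$, we identify vectors with their columns of coordinates
in $E$ and write $\xi=(x_1,x_2,x_3)=(x,y,z)$. If $x\ge y\ge z>0$, these columns form a
{\it state} $s$. Multiplying $\xi$ by a positive number or $\nu$ by a non-zero complex
number gives the same state. Put
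$$
\Delta=|\det(\xi,\nu,\bar\nu)|,\qquad
\ell=\xi\times\nu,\qquad
h=\frac{\nu\times\bar\nu}{\det(\xi,\nu,\bar\nu)} .
$$
The number $\Delta$ does not depend on $E$. We regard $\ell$ and $h$ as rows. The row
$h$ is real, and
$$
\ell\cdot\xi=0,\qquad h\cdot\xi=1,\qquad h\cdot\nu=0 .
$$
The Hermitian angle $\varphi(s)\in[0,\pi/2]$ between the planes spanned by $(\xi,\nu)$
and by $(\xi,\bar\nu)$ is given by $\cos\varphi=|\ell\cdot\ell|/|\ell|^2$
(it is called $\alpha$ in~\cite{K2}). The identities
$|\ell\times\bar\ell|^2=|\ell|^4-|\ell\cdot\ell|^2$ and
$\ell\times\bar\ell=\det(\xi,\nu,\bar\nu)\,\xi$ yield
\begin{equation}\label{sin}
\sin\varphi=\frac{|\ell\times\bar\ell|}{|\ell|^2}=\frac{\Delta\,|\xi|}{|\ell|^2}>0 .
\end{equation}

A basis in which $\xi$ is positive is {\it separating} if $h_1,h_2,h_3>0$. Equivalently,
its non-negative orthant has only the origin in common with the plane spanned by the real
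and imaginary parts of $\nu$. We define the {\it weight} of a state by
$$
H(s)=|h_1|x+|h_2|y+|h_3|z .
$$
In a separating basis the weight equals $1$.

\subsection{JP-transformations}

These are the following changes of basis, where $\alpha,\beta,\gamma\ge0$ are integers,
not all zero:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
 & \hbox{new basis} & \hbox{new coordinates of $\xi$}\\
\hline
V_{\alpha,\beta;\gamma} & (e_1,\,e_2+\gamma e_1,\,e_3+\alpha e_1+\beta e_2)
 & \big(x-\alpha z-\gamma(y-\beta z),\,y-\beta z,\,z\big)\\
\hline
W & (e_1+e_3,\,e_2+e_1,\,e_3) & (x-y,\,y,\,y+z-x)\\
\hline
\end{array}
$$
A JP-transformation is {\it admissible} if the new coordinates of $\xi$ are non-negative.
Primes will refer to the new basis. If $G$ is the matrix whose columns are the new basis
vectors, then $\det G=1$, and so
$$
\xi=G\xi',\qquad \ell'=\ell G,\qquad h'=hG .
$$
Thus the entries of a row change in the same way as the basis vectors.

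\begin{lemma}\label{monotone}
An admissible JP-transformation increases neither the weight nor any coordinate of $\xi$.
If $\xi'$ is positive, then some coordinate decreases.
\end{lemma}

\begin{proof}
The matrix $G-I$ is non-zero and has non-negative entries. This gives the claims on the
coordinates, and also
$\sum_k|h'_k|x'_k\le\sum_{j,k}|h_j|G_{jk}x'_k=\sum_j|h_j|x_j$.
\end{proof}

\subsection{The algorithm}

For a state $s$, apply the admissible JP-transformation that gives the largest value of
$\sin^2\varphi$, and permute the basis so that the coordinates of $\xi$ do not increase.
The result is denoted by $\Phi(s)$. Ties are broken by a fixed rule depending only on
$s$, for instance the lexicographic rule of~\cite{K2}.
The {\it complex $\sin^2$-algorithm} has three stages.

\begin{itemize}
\item {\it Preliminary Stage 1.} Change the signs and the order of the coordinate vectors
to get $x\ge y\ge z>0$.
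\item {\it Preliminary Stage 2.} Until the basis is separating, repeat the Jacobi-Perron step
$$
(e_1,e_2,e_3)\mapsto
\big(\lfloor x/y\rfloor e_1+e_2+\lfloor z/y\rfloor e_3,\ e_3,\ e_1\big).
$$
Then sort the coordinates of $\xi$ again.
\item {\it Main Stage.} Iterate $s\mapsto\Phi(s)$.
\end{itemize}
The algorithm stops if a coordinate of $\xi$ vanishes. It is {\it eventually periodic}
if its Main Stage produces an infinite, eventually periodic sequence of states.

\subsection{Statements}

The first theorem involves no arithmetic.

\begin{theorem}\label{key}
If a state satisfies $\sin\varphi\le|\ell_1|/(20|\ell|)$, then some admissible
JP-transformation strictly increases $\sin\varphi$.
\end{theorem}

\begin{definition}
Fix a triple $(\xi,\nu,\bar\nu)$ and a number $H_0\ge1$. The states obtained by writing
the triple in various bases are its {\it $\xi$-states}. Among the $\xi$-states of weight
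at most $H_0$, those with $\sin^2\varphi(s)\ge\varepsilon$ form the
{\it $\varepsilon$-cap} $\Omega_\varepsilon$, and those with
$\sin\varphi(\Phi(s))\le\sin\varphi(s)$ form the {\it extremal set} $\Omega_{\max}$.
\end{definition}

The caps and the extremal set of~\cite{K2} consist of separating states, so they are
covered by the case $H_0=1$.

\begin{theorem}\label{finite}
For every triple of conjugate cubic vectors and every $H_0\ge 1$:

\noindent
{\it $($i$)$} the cap $\Omega_\varepsilon$ is finite for each $\varepsilon>0$;

\noindent
{\it $($ii$)$} there is $\varepsilon_0>0$ with $\Omega_{\max}\subset\Omega_{\varepsilon_0}$,
so $\Omega_{\max}$ is finite.
\end{theorem}

\begin{corollary}\label{period}
Let $s_0$ be any $\xi$-state of a triple of conjugate cubic vectors, separating or not.
Then the sequence $s_n=\Phi^n(s_0)$ is infinite and eventually periodic.
\end{corollary}

\begin{theorem}\label{main}
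Let $\xi\in\R^3$ and $\nu\in\CC^3$, with $\xi,\nu,\bar\nu$ linearly independent.
These vectors are conjugate cubic vectors if and only if the complex $\sin^2$-algorithm
is eventually periodic for them.
\end{theorem}

\section{Norm estimates and finiteness of $\varepsilon$-caps}
\label{sec-caps}

Let $\xi,\nu,\bar\nu$ be conjugate cubic vectors. We scale them once and for all so that
the coordinates of $\xi$ are algebraic integers forming a $\Q$-basis of $K$, and
$\nu=\sigma(\xi)$. This then holds in every basis, and it fixes $\Delta$.
For a positive algebraic integer $u\in K$ the norm $\Nm(u)=u|\sigma(u)|^2$ is a positive
integer.

\subsection{The first entry of the row $\ell$}

\begin{lemma}\label{first}
Every $\xi$-state of weight at most $H_0$ satisfies
$$
\frac{|\ell_1|^2}{|\ell|^2}\ \ge\ \frac{\sin\varphi}{\sqrt3\,\Delta^2H_0}.
$$
\end{lemma}

\begin{proof}
The number $y/z\in K$ is irrational, so its conjugates $\theta_1,\theta_2,\theta_3$ are
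distinct. The product of the first entries of $\xi\times\nu$, $\xi\times\bar\nu$, and
$\nu\times\bar\nu$ is an algebraic integer, and it equals
$\pm\Nm(z)^2\prod_{i<j}(\theta_i-\theta_j)$. Its square is rational and non-zero, hence
a non-zero integer. Therefore $\Delta|h_1|\,|\ell_1|^2\ge1$. Since $|h_1|x\le H_0$, we get
$$
|\ell_1|^2\ge\frac{x}{\Delta H_0}\ge\frac{|\xi|}{\sqrt3\,\Delta H_0}.
$$
Now divide by $|\ell|^2$ and use~\eqref{sin}.
\end{proof}

\subsection{Proof of Theorem~\ref{finite}$($i$)$}

Take a state in $\Omega_\varepsilon$ and put $\zeta_j=\sigma(x_j)/x_j$. Then
$\ell_2=xz(\zeta_1-\zeta_3)$ and $\ell_3=xy(\zeta_2-\zeta_1)$, so
$|\zeta_j-\zeta_k|\le2|\ell|/(xz)$ for all $j,k$. From $h\cdot\xi=1$ and $h\cdot\nu=0$
we obtain
$$
\zeta_j=\sum_k h_kx_k(\zeta_j-\zeta_k),\qquad\hbox{and hence}\qquad
|\zeta_j|\le\frac{2H_0|\ell|}{xz}.
$$
By~\eqref{sin} we have $|\ell|^2\le\Delta x\sqrt{3/\varepsilon}$. Consequently
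$$
1\le\Nm(x_j)=x_j^3|\zeta_j|^2\le C\,\frac{x_j^3}{xz^2},
\qquad\hbox{where } C=4H_0^2\Delta\sqrt{3/\varepsilon}.
$$
For $j=3$ this gives $x/z\le C$ and $\Nm(z)\le C$. It then gives $\Nm(x_j)\le C^3$ for all $j$.

Let $\theta$ be $x/z$ or $y/z$. Then $1\le\theta\le C$ and
$|\sigma(\theta)|^2=\Nm(\theta)/\theta\le C^3$. So $\Nm(z)\,\theta$ is an algebraic
integer of $K$ with all conjugates bounded in terms of $C$. There are finitely many such
integers and finitely many values of $\Nm(z)$, hence finitely many pairs $(x/z,y/z)$.
This pair determines the state, because $\nu$ is proportional to $\sigma(\xi/z)$. \qed

\section{Growth of small angles: proof of Theorem~\ref{key}}
\label{sec-key}

\subsection{An inequality for a real row}

Let $x\ge y\ge z>0$, and let $p=(-1,b,c)$ be a real row orthogonal to $\xi$, that is,
$$
x=by+cz .
$$
A JP-transformation replaces $p$ by the row $p'=pG$, which is orthogonal to $\xi'$:
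$$
V_{\alpha,\beta;\gamma}:\ p'=(-1,\ b-\gamma,\ c+\beta b-\alpha);\qquad
W:\ p'=(c-1,\ b-1,\ c).
$$
Write $S=|p|^2$, $R=|\xi|$, $S'=|p'|^2$, and $R'=|\xi'|$. We call $V_{0,0;1}$,
$V_{1,0;0}$, and $V_{0,1;0}$ {\it elementary}. They subtract $y$ from $x$, $z$ from $x$,
and $z$ from $y$ respectively, so they are always admissible.

\begin{proposition}\label{real}
Either some elementary transformation satisfies
\begin{equation}\label{A}\tag{A}
\frac{S-S'}{S}\ \ge\ \frac23\cdot\frac{R^2-R'^2}{R^2},
\end{equation}
or some admissible JP-transformation satisfies
\begin{equation}\label{B}\tag{B}
\frac{S'^2}{R'^2}\ \le\ \frac{242}{243}\cdot\frac{S^2}{R^2}.
\end{equation}
\end{proposition}

\begin{proof}
Both inequalities are invariant under a rescaling of $\xi$.

\vspace{2mm}
\noindent
{\bf Case 1: $b<0$.}
Scale to $z=1$ and put $a_1=1$, $a_2=-b$, so that $c=a_1x_1+a_2x_2$. Choose
$i\in\{1,2\}$ for which $\mu=a_i/x_i$ is the largest. Then $c\le\mu(x^2+y^2)$ and
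$a_1^2+a_2^2\le\mu c$, so $S\le\mu cR^2$
(an instance of the Bhatia-Davis inequality~\cite{BD}). Subtracting $z$ from $x_i$
replaces $c$ by $c-a_i$. As $a_ix_i\le c$,
$$
S-S'=\mu(2cx_i-a_ix_i)\ge\mu c(2x_i-1)=\mu c(R^2-R'^2).
$$
This gives~\eqref{A}.

\vspace{2mm}
\noindent
{\bf Case 2: $c<0$.}
Scale to $y=1$ and put $d=-c$, so that $z\le1\le x$ and $b=x+dz>1$.

\vspace{1mm}
{\it $($a$)$ Let $d\ge b$.} Use $V_{0,1;0}$. We have $S\le3d^2$, $R^2\ge2$, and
$t=b/d\in[z,1]$. Thus~\eqref{A} follows from
$$
\frac{S-S'}{S}\ge\frac{2bd-b^2}{3d^2}=\frac{t(2-t)}3\ge\frac{z(2-z)}3=\frac{R^2-R'^2}{3}.
$$

\vspace{1mm}
{\it $($b$)$ Let $d\le1$.} Use $V_{0,0;1}$, and put $r=dz\le z\le1$. Then
$S-S'=2x+2r-1$ and $R^2-R'^2=2x-1$, while $S\le2+(x+r)^2$ and $R^2\ge x^2+1+r^2$.
So~\eqref{A} follows from
\begin{multline*}
3(2x+2r-1)(x^2+1+r^2)-2(2x-1)\big(2+(x+r)^2\big)\\
=(x+1)\big[(2x-1)(x-1)+2r(3-x)\big]+(2x-1)r^2+6r^3\ \ge\ 0 .
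\end{multline*}
The square bracket is clearly non-negative for $1\le x\le3$. For $x>3$ its first term
exceeds $2(x-3)$, so it is non-negative there too.

\vspace{1mm}
{\it $($c$)$ Let $1<d<b$.} Use $V_{\alpha,1;\gamma}$ with $\gamma=\lfloor b\rfloor$ and
$\alpha=\lfloor b-d\rfloor$. Then
$$
p'=(-1,u,v),\qquad \xi'=\big(u(1-z)+vz,\ 1-z,\ z\big),
$$
where $u$ and $v$ are the fractional parts of $b$ and $b-d$. In particular the
transformation is admissible. Let $m=\max(u,v)$ and $n=\min(u,v)$; note that $m<1$ and
$m\le b-1$. Bessel's inequality for the vector $(0,1,1)$ and the orthogonal pair
$\xi',p'$ reads $1/R'^2+(m+n)^2/S'\le2$. As $S'=1+m^2+n^2$, it gives
$$
\frac{S'^2}{R'^2}\le S'\big(2+(m-n)^2\big)\le2S'+2(m^2-n^2)=2+4m^2 .
$$
Here we used $S'(m-n)\le(2+n)m\le2(m+n)$. On the other hand, $S\ge2+b^2$ and
$R^2\le1+(x+z)^2\le1+b^2$, so
$$
\frac{S^2}{R^2}\ge\frac{(2+b^2)^2}{1+b^2}\ge3+b^2\ge3+(1+m)^2\ge4+3m^2 .
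$$
Since $(2+4m^2)/(4+3m^2)\le6/7$, we get~\eqref{B}.

\vspace{2mm}
\noindent
{\bf Case 3: $b,c\ge0$.}
Put $g=b+c$, $T=b^2+c^2$, and $N=y^2+z^2$. Then $g\ge x/y\ge1$ and $2T\ge g^2$.
The Cauchy-Schwarz inequality $x^2\le TN$ can be rewritten in two ways:
\begin{equation}\label{CS}
\frac{x^2}{R^2}\le\frac TS\qquad\hbox{and}\qquad R^2\le SN .
\end{equation}

\vspace{1mm}
{\it $($a$)$ Let $T\ge g$.} Add up the inequalities~\eqref{A} for $V_{0,0;1}$ and for
$V_{1,0;0}$ with the weights $b$ and $c$; it suffices to prove the sum. Its left side
is $(2T-g)/S$. By Cauchy-Schwarz $by^2+cz^2\ge x^2/g$, so by~\eqref{CS} its right side is
$$
\frac23\cdot\frac{2x^2-by^2-cz^2}{R^2}\le\frac{2T}{3S}\Big(2-\frac1g\Big).
$$
The left side minus this bound equals $(2T+2T/g-3g)/(3S)$. This is non-negative, since
$T\ge g$ and $2T/g\ge g$.

\vspace{1mm}
{\it $($b$)$ Let $T<g$.} Put $w=g-1$ and $v=|b-c|$. As $2T=g^2+v^2$, the assumption
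says that $w^2+v^2<1$; so $w,v\in[0,1)$. By~\eqref{CS},
$$
\frac{NS^2}{R^2}\ge S\ge1+\frac{(1+w)^2}2\ge\frac32(1+w^2).
$$
Hence~\eqref{B} holds for any transformation with
\begin{equation}\label{goal}
\frac{NS'^2}{R'^2}\le\frac{121}{81}(1+w^2).
\end{equation}

If $v\ge\frac13$, subtract $1$ from the larger of $b$ and $c$ by $V_{0,0;1}$ or
$V_{1,0;0}$. Then $R'^2\ge N$ and
$$
S'=1+\tfrac12\big(w^2+(1-v)^2\big)\le\tfrac{11}9+\tfrac12w^2 .
$$
So $S'^2\le\frac{121}{81}+\frac{53}{36}w^2$, and~\eqref{goal} holds.

If $v<\frac13$ and $x\ge y+z$, then $V_{1,0;1}$ is admissible and has $R'^2\ge N$.
Also $\frac12(1+w+v)=\max(b,c)\ge1$, that is, $1-w\le v$. So
$S'=1+\frac12\big((1-w)^2+v^2\big)\le\frac{10}9$, and~\eqref{goal} holds.

If $v<\frac13$ and $x<y+z$, then $W$ is admissible. The first and the last coordinates
of $\xi'$ add up to $z$, so $R'^2\ge y^2+\frac12z^2\ge\frac34N$. Since
$c\le\frac23+\frac12w$,
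$$
S'=\tfrac12\big((1-w)^2+v^2\big)+c^2\le1-\tfrac13w+\tfrac34w^2\le1+\tfrac5{12}w^2 .
$$
So $NS'^2/R'^2\le\frac43\big(1+\frac{145}{144}w^2\big)$, and~\eqref{goal} holds again.
\end{proof}

\subsection{From real rows to complex rows}

\begin{proof}[Proof of Theorem~\ref{key}]
The assumption implies $\ell_1\ne0$. Rescale $\nu$ so that $\ell_1=-1$, and write
$\ell=p+iq$ with real rows $p$ and $q$. Both are orthogonal to $\xi$, so
$$
p=(-1,b,c),\qquad q=\kappa\,(0,z,-y),\qquad p\times q=-\kappa\,\xi
$$
for some real $b,c,\kappa$. By~\eqref{sin} we have $\sin\varphi=2|\kappa|R/|\ell|^2$,
and the assumption becomes
\begin{equation}\label{small}
\kappa^2R^2\le|\ell|^2/1600 .
\end{equation}
Under $V_{\alpha,\beta;\gamma}$ the row $q$ becomes $q'=\kappa\,(0,z,\beta z-y)$, and
under $W$ it becomes $q'=\kappa\,(-y,z,-y)$. Hence $|q'|\le|q|$ for every admissible
$V_{\alpha,\beta;\gamma}$, and $|q'|^2\le3\kappa^2R'^2$ for every admissible
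JP-transformation.

Take the transformation of Proposition~\ref{real}. By~\eqref{sin} we must show that
$|\ell'|^2/R'<|\ell|^2/R$. If~\eqref{B} holds, then by~\eqref{small} and $R'\le R$,
$$
\frac{|\ell'|^2}{R'}\le\frac{S'}{R'}+3\kappa^2R
\le\Big(1-\frac1{486}+\frac3{1600}\Big)\frac{|\ell|^2}{R}<\frac{|\ell|^2}{R}.
$$

Now let the transformation be elementary and satisfy~\eqref{A}. It replaces some $x_i$
by $x_i-x_j$. The form
$$
25\big((x_i-x_j)^2+x_j^2\big)-9(x_i^2+x_j^2)=16x_i^2-50x_ix_j+41x_j^2
$$
is positive definite, so $\frac35R\le R'<R$. Further $|q'|\le|q|$, and
$S=|\ell|^2-|q|^2>\frac{15}{16}|\ell|^2$ by~\eqref{small}. Therefore
$$
1-\frac{|\ell'|^2}{|\ell|^2}\ge\frac{S-S'}{|\ell|^2}
>\frac{15}{16}\cdot\frac23\Big(1+\frac{R'}R\Big)\Big(1-\frac{R'}R\Big)\ge1-\frac{R'}R ,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}$($ii$)$]
Take $\varepsilon_0=(700\Delta^2H_0)^{-2}$, with $\Delta$ as in Section~\ref{sec-caps}.
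Let $s$ be a $\xi$-state of weight at most $H_0$ with $\sin^2\varphi<\varepsilon_0$.
Since $700>400\sqrt3$, Lemma~\ref{first} gives $|\ell_1|^2/|\ell|^2\ge400\sin^2\varphi$.
By Theorem~\ref{key} some admissible transformation increases $\sin\varphi$. Then so does
$\Phi$, and $s\notin\Omega_{\max}$.
\end{proof}

\section{Proofs of Corollary~\ref{period} and Theorem~\ref{main}}
\label{sec-proofs}

\begin{proof}[Proof of Corollary~\ref{period}]
No coordinate of $\xi$ vanishes in any basis, so the sequence is infinite. By
Lemma~\ref{monotone} all its terms have weight at most $H_0=H(s_0)$. Either infinitely
many terms lie in $\Omega_{\max}$, or $\sin\varphi(s_n)$ increases from some moment on,
and then all later terms lie in one cap. In both cases some state occurs twice by
Theorem~\ref{finite}. As $s_{n+1}$ depends only on $s_n$, the sequence is eventually
periodic.
\end{proof}

The next lemma is a consequence of Perron's convergence theorem~\cite{Perron}.
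We include the classical argument for completeness.

\begin{lemma}\label{prelim}
If the coordinates of $\xi$ are linearly independent over $\Q$, then Preliminary
Stage~$2$ takes finitely many steps.
\end{lemma}

\begin{proof}
A step replaces $(x,y,z)$ by $(y,\,z\bmod y,\,x\bmod y)$. So the coordinates stay
positive and the first one stays the largest; thus
$\lfloor x/y\rfloor\ge\max(1,\lfloor z/y\rfloor)$. Let $\Lambda$ be the linear form
equal to $1$ on the vectors of the basis given by Stage~1. At every step $\Lambda$ is
positive on the basis and largest on its first vector. The non-negative orthants cut the
plane $\Lambda=1$ in nested triangles containing $\xi/\Lambda(\xi)$.

Two consecutive steps have the form $(e_1,e_2,e_3)\to(f,e_3,e_1)\to(f',e_1,f)$. In the
first triangle consider the barycentric coordinate at the vertex $e_1/\Lambda(e_1)$.
At $f/\Lambda(f)$ it equals $\lfloor x/y\rfloor\Lambda(e_1)/\Lambda(f)\ge1/3$. The same
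bound for the second step shows that it is at least $1/9$ at $f'/\Lambda(f')$. So two
steps multiply the diameter by at most $8/9$. The linear form with row $h$ is positive
at $\xi$, hence it is eventually positive on the whole triangle. The basis is then
separating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For conjugate cubic vectors the Main Stage is reached by Lemma~\ref{prelim}, and it is
eventually periodic by Corollary~\ref{period}.

Conversely, let a basis $E$ of the Main Stage and a later basis $E'$ give the same state.
Let $B\in\mathrm{GL}(3,\Z)$ send $E$ to $E'$. Then $B\xi=\lambda\xi$, $B\nu=\tau\nu$, and
$B\bar\nu=\bar\tau\bar\nu$, where $\lambda$ is the ratio of the coordinates of $\xi$ in
$E$ to those in $E'$. By Lemma~\ref{monotone} we have $\lambda>1$. From
$\lambda|\tau|^2=|\det B|=1$ we get $|\tau|<1$. Thus neither $1$ nor $-1$ is a root of
the characteristic polynomial of $B$. This monic cubic with constant term $\pm1$ has no
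other possible rational roots, so it is irreducible.

Hence $K=\Q(\lambda)$ is a cubic field, the roots $\lambda,\tau,\bar\tau$ are distinct,
and $\lambda\mapsto\tau$ defines a non-real embedding $\sigma$. The eigenvector $\xi$
can be rescaled to lie in $K^3$. Then $\sigma(\xi)$ is an eigenvector for $\tau$, so it
is proportional to $\nu$. A rational linear relation among the coordinates of $\xi$ would
hold for $\nu$ and $\bar\nu$ too, contrary to the independence of the three vectors.
So these coordinates form a basis of $K$.
\end{proof}

\section{Two open questions}
\label{sec-open}

The transformation $W$ is chosen only at the very end of the proof of
Proposition~\ref{real}. Karpenkov~\cite{K2} conjectures that the answer to the following
question is positive.

\begin{problem}
Does Theorem~\ref{main} remain true when $W$ is not allowed?
\end{problem}

Lemma~\ref{monotone} uses only the non-negativity of a matrix, so it has an analogue in
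every dimension. This suggests a concrete form of the higher-dimensional problem posed
in~\cite{K2}.

\begin{problem}
Is there a family of non-negative unimodular transformations of $\R^4$ for which
analogues of Theorems~\ref{key} and~\ref{finite} hold?
\end{problem}

\end{document}
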